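\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\advance\textwidth30mm \advance\hoffset-14mm
\advance\textheight30mm \advance\voffset-18mm
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand\sign{\operatorname{sign}}
\newcommand\sech{\operatorname{sech}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Cdot{{\mskip2mu\cdot\mskip2mu}}
\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}

\begin{document}

\title{The Nehari Constant for Toeplitz Matrices of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smallest constant $\cC$ such that every finite Toeplitz matrix $A$
has a symbol $\psi$ with $\|\psi\|_\infty\le\cC\|A\|$. It equals
$\pi/(2\omega)=2.12532\ldots$, where $\omega=\cos\omega$. For Hermitian
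matrices of size $N+1$ we show that the best constant, which is the subject of
the maximum problem of Courtney and Sarason, is
$\cC-(\kappa+o(1))/\log^2N$ with an explicit $\kappa$. The number $\cC$ is also
the sharp constant in Rochberg's theorem on truncated Wiener--Hopf operators
and in the weak factorization of polynomials. The proofs use the spectral gap
of an extremal signature of the Nikolskii problem and the Cauchy transform of a
signature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $dm=dx/2\pi$. Norms, convolutions
and Fourier coefficients on $\mathbb T$ are taken with respect to $m$. We write
$\cT_N$ for the space of trigonometric polynomials of degree at most $N$.

A function $\psi\in L^\infty(\mathbb T)$ is a \emph{symbol} of the Toeplitz
matrix $A=(a_{j-k})_{j,k=0}^N$ if $\widehat\psi(n)=a_n$ for $|n|\le N$. The
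operator norm of $A$ does not exceed $\|\psi\|_\infty$. For infinite Toeplitz
matrices there is equality, and for infinite Hankel matrices Nehari's theorem
provides a symbol with equality. For finite matrices there is a loss. Put
\[
c(A)=\min\{\|\psi\|_\infty\colon \psi\text{ is a symbol of }A\}
\]
and
\begin{equation}\label{prob}
c_N=\max_{A=A^*\ne0}\frac{c(A)}{\|A\|},\qquad
\tilde c_N=\max_{A\ne0}\frac{c(A)}{\|A\|},
\end{equation}
where $A$ runs over Toeplitz matrices of size $N+1$. The problem is to find
the least upper bound of these numbers and their behavior for large $N$.
Reversing the order of the columns turns it into the same problem for finite
Hankel matrices.

\subsection{Duality and the extremal signature}
For $f\in\cT_N$ let $\ell_A(f)=\sum_{|n|\le N}a_n\widehat f(-n)$. A function
$\psi$ is a symbol of $A$ exactly when $\ell_A(f)=\int f\psi\,dm$ on $\cT_N$.
If vectors in $\mathbb C^{N+1}$ are identified with polynomials $p,q$ in
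$e^{ix}$, then $\ell_A(p\bar q)=\langle Ap,q\rangle$. The Hahn--Banach theorem
gives
\begin{equation}\label{dual}
c(A)=\max\{|\ell_A(f)|\colon f\in\cT_N,\ \|f\|_1=1\}.
\end{equation}
For Hermitian $A$, both $f$ and $\psi$ may be taken real.

The answer will come from the simplest Nikolskii problem. For
$0<\vartheta<\pi/2$, the signature
$\sigma_\vartheta(x)=\sign(\sin\vartheta+\cos x)$ has the coefficients
\begin{equation}\label{sigma-coeff}
\widehat{\sigma_\vartheta}(0)=\frac{2\vartheta}\pi,\qquad
\widehat{\sigma_\vartheta}(\pm1)=\frac{2\cos\vartheta}\pi.
\end{equation}
Let $\omega=0.739085\ldots$ be the root of $\cos\omega=\omega$, and set
\[
\alpha=\sin\omega,\qquad \sigma=\sigma_\omega,\qquad
\cC=\frac\pi{2\omega}=2.125325\ldots.
\]
Then
\begin{equation}\label{extremality}
\cC\,\widehat\sigma(j)=1\quad(j=0,\pm1),\qquad
\|\alpha+\cos\|_1=\frac{1+\alpha}{\cC}.
\end{equation}
This expresses the classical fact that $\cC$ is the sharp constant in the
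inequality $\|Q\|_\infty\le\cC\|Q\|_1$ on $\cT_1$, with extremal polynomial
$\alpha+\cos x$. For Nikolskii constants in general, see the survey
\cite{Go26s}.

\subsection{Known estimates}
Rochberg \cite{Ro87} proved that every bounded Toeplitz operator on the
Paley--Wiener space has a bounded symbol of comparable norm. Bounds for
$\tilde c_N$ independent of $N$ were obtained by Bakonyi and Timotin
\cite{BT01} and by Nikolskaya and Farforovskaya \cite{NF03}; see also
\cite{Ba10} and, for the dual factorization problem, \cite{Vo04}. The best
upper bound known to us is $\tilde c_N\le3$, from \cite{NF03}. Carlsson
\cite{Ca11} obtained the constant $3$ in Rochberg's theorem.

Courtney and Sarason \cite{CS12} described the minimal symbol of a Hermitian
Toeplitz matrix, which is a multiple of a signature. They posed the problem of
finding $c_N$ and left it open, apart from the value $c_1=\pi/2$ and numerical
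evidence for small $N$.

\subsection{From the Nikolskii problem to Toeplitz matrices}
Our use of signatures and their Cauchy transforms is suggested by Gorbachev's treatment \cite{Go26} of the $L^1$
Nikolskii constant, which continues the work of Bondarenko, Ortega-Cerd\`a,
Radchenko and Seip \cite{Bo25}. There the extremality condition prescribes the
spectrum of a signature on an interval. After an explicit correction, the
Cauchy transform of the signature has a spectral gap. Multiplication by a
function of exponential type then leaves only a polynomial defect.

Here the gap comes from \eqref{extremality}. With $M=N+1$, the measure
\[
\cC\,\sigma(Mx)\,dm-\frac1M\sum_{l=0}^{M-1}\delta_{2\pi l/M}
\]
has no spectrum in $(-2M,2M)$. This gap is wide enough to absorb a polynomial
from $\cT_N$ together with a Fej\'er kernel. The result is a reproducing
kernel for $\cT_N$ whose \emph{modulus} also belongs to $\cT_N$. For the second
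term of the asymptotics we use the Cauchy transform of a second signature,
built from the test polynomial in \eqref{dual}.

Splitting the spectrum into three parts by Fej\'er kernels is standard in this
subject (see \cite{NF03,Ba10,Ca11}). In our notation, the constant $3$ results
from using $1+2\cos x$ in place of $\cC\sigma(x)$.

\subsection{Main result}
Put
\[
\kappa=\frac{\pi^4\,\cC}{8(1+\alpha)}=15.46\ldots.
\]

\begin{thm}\label{thm-main}
\textup{(a)} Every Toeplitz matrix $A$ of size $N+1$, $N\ge1$, has a symbol
$\psi$ with
\begin{equation}\label{main-ineq}
\|\psi\|_\infty\le\cC\|A\|.
\end{equation}
This remains true when the entries are bounded operators on a Hilbert space,
with $\psi$ operator-valued and weakly measurable. In the scalar case
$c_N\le\tilde c_N<\cC$.

\textup{(b)} As $N\to\infty$,
\begin{equation}\label{main-asymp}
c_N=\cC-\frac{\kappa+o(1)}{\log^2N}.
\end{equation}
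In particular, $\sup_Nc_N=\sup_N\tilde c_N=\cC$, so the constant in
\eqref{main-ineq} is sharp.
\end{thm}

The slow convergence in \eqref{main-asymp} explains why small matrices give no
hint of the limit. We do not compute $c_N$ for individual $N$, and for
$\tilde c_N$ we obtain only $\tilde c_N=\cC-O(\log^{-2}N)$.

Next, let $w$ be a distribution on $(-1,1)$. The truncated Wiener--Hopf
operator with kernel $w$ is $W\phi=(w*\phi)|_{(0,1)}$, where
$\phi\in C_c^\infty((0,1))$. A symbol of $W$ is a function
$\Psi\in L^\infty(\mathbb R)$ whose distributional Fourier transform
$\frac1{2\pi}\int\Psi(x)e^{-isx}\,dx$ equals $w$ on $(-1,1)$. Under the Fourier
transform, $W$ becomes a Toeplitz operator on the Paley--Wiener space.

\begin{cor}\label{cor-WH}
If $W$ is bounded on $L^2(0,1)$, then it has a symbol with
$\|\Psi\|_\infty\le\cC\|W\|$. The constant cannot be lowered, even for
self-adjoint $W$.
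\end{cor}

The dual form of the theorem is a factorization with two terms.

\begin{cor}\label{cor-fact}
Every algebraic polynomial $P$ of degree at most $2N$ can be written as
$P=p_1q_1+p_2q_2$, where all four factors have degree at most $N$ and, on the
unit circle,
\[
\|p_1\|_2\|q_1\|_2+\|p_2\|_2\|q_2\|_2\le\cC\|P\|_1.
\]
No smaller constant works for all $N$, even if any number of products is
allowed.
\end{cor}

\subsection{Outline of the proof of Theorem~\ref{thm-main}}
Let $K$ be the Fej\'er kernel of degree $N$. The spectral gap gives
\[
|f|\le\cC\,K*|f|,\qquad f\in\cT_N.
\]
On the other hand, $|\ell_A(f)|\le\|A\|\,\widehat h(0)$ for every majorant
$h\in\cT_N$ of $|f|$. Together these facts give part~(a) for scalar matrices.

For the upper bound in part~(b) we improve the majorant. A Liouville argument
shows that the displayed inequality is close to equality at $t$ only if $f$
looks like a multiple of $\alpha+\cos M(x-t)$ near $t$. The signs of these
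multiples form a signature. A hyperbolic tangent of its Cauchy transform
lowers the majorant at all such points simultaneously. For the lower bound we
take a circulant matrix whose eigenvalues are $1$ on one half of the circle
and $-1$ on the other.

\subsection{Organization of the paper}
Four lemmas are collected in Section~\ref{sec-aux}. The two parts of the
theorem are proved in Sections~\ref{sec-a} and~\ref{sec-b}, and the
corollaries in Section~\ref{sec-cor}. In Section~\ref{sec-final} we identify
the Nikolskii constants of all degrees with sharp sampling constants. This
also yields a second, shorter proof that \eqref{main-ineq} is sharp.

\section{Auxiliary statements}\label{sec-aux}

Throughout, $M=N+1$ and
\[
K(x)=\sum_{|n|<M}\Bigl(1-\frac{|n|}M\Bigr)e^{inx}
=\frac{\sin^2(Mx/2)}{M\sin^2(x/2)}.
\]
For $f\in\cT_N$ we put
\[
F=K*|f|,\qquad f_0=K*f,\qquad
f_1=(Ke^{iM\Cdot})*f=\sum_{n=1}^N\frac nM\,\widehat f(n)e^{in\Cdot}.
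\]
Note that $F\in\cT_N$, $\widehat F(0)=\|f\|_1$ and $|f_1|\le F$. If $f$ is
real, then $f=f_0+2\Re f_1$.

\begin{lem}\label{lem-kernel}
For $\eta\in L^\infty(\mathbb T)$ let $k_\eta(x)=\eta(Mx)K(x)$. Then
\begin{equation}\label{k-hat}
\widehat{k_\eta}(\pm n)=\Bigl(1-\frac nM\Bigr)\widehat\eta(0)
+\frac nM\,\widehat\eta(\pm1),\qquad 0\le n\le M.
\end{equation}
In particular, the kernel $k(x)=\cC\sigma(Mx)K(x)$ satisfies
\begin{equation}\label{k-main}
\widehat k(n)=1\quad(|n|\le M),\qquad |k|\le\cC K.
\end{equation}
\end{lem}

\begin{proof}
We have $\widehat{k_\eta}(n)=\sum_j\widehat\eta(j)\widehat K(n-jM)$. For
$0\le n\le M$ only $j=0$ and $j=1$ contribute, and negative $n$ are treated in
the same way. Then \eqref{k-main} follows from \eqref{extremality}.
\end{proof}

\begin{lem}\label{lem-pointwise}
Let $f\in\cT_N$, $f\not\equiv0$. Then $|f|<\cC F$ everywhere. If $f$ is real,
then also
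\begin{equation}\label{two-comp}
|f_0|+\frac{2\cos\vartheta}{\vartheta}\,|f_1|\le\frac\pi{2\vartheta}\,F,
\qquad 0<\vartheta<\frac\pi2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{k-main}, $f=k*f$ and $|f|\le\cC F$. Equality at $t$ would mean that
$f(t-x)\sigma(Mx)$ has constant argument. Then $f$ would vanish at $2M$
distinct points, which is impossible in $\cT_N$.

For real $f$ and real $\eta$, formula \eqref{k-hat} gives
$k_\eta*f=\widehat\eta(0)f_0+2\Re(\widehat\eta(1)f_1)$. Fix $t$ and take
$\eta=\pm\sigma_\vartheta(\Cdot+\phi)$. Choose the sign and $\phi$ so that
$\widehat\eta(0)f_0(t)$ and $\widehat\eta(1)f_1(t)$ are nonnegative. Since
$|k_\eta*f|\le F$, inequality \eqref{two-comp} follows from
\eqref{sigma-coeff}.
\end{proof}

The next lemma rests on the usual dilation argument for the truncated
trigonometric moment problem (cf.\ \cite{An70}). We regard the spectral
measure of a unitary operator $U$ as a measure on $\mathbb T$, so that
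$\phi(U)=U^n$ for $\phi(x)=e^{inx}$.

\begin{lem}\label{lem-dilation}
Let the entries of $A$ be operators on a Hilbert space $H$, and let
$\|A\|\le1$. There are a unitary operator $U$ on a Hilbert space $H'$ and
isometries $V_1,V_2\colon H\to H'$ such that $V_1^*U^{-n}V_2=a_n$ for
$|n|\le N$, and
\begin{equation}\label{dil-bound}
\|V_1^*\phi(U)V_2\|\le\widehat h(0)
\end{equation}
whenever $\phi$ is a Borel function, $h\in\cT_N$ and $|\phi|\le h$ everywhere.
\end{lem}

\begin{proof}
On pairs $(p,q)$ of $H$-valued polynomials in $z$ of degree at most $N$,
consider the quadratic form
\[
\|p\|_2^2+\|q\|_2^2+2\Re\langle Aq,p\rangle.
\]
It is nonnegative. Factor out its null space and complete. Since $A$ is
Toeplitz, multiplication by $z$ preserves the form on pairs of degree at most
$N-1$. It therefore induces an isometry between two subspaces, which extends
to a unitary operator $U$ on a larger space $H'$.

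Put $V_1\xi=(\xi,0)$ and $V_2\xi=(0,\xi)$. For $0\le j\le N$ we have
$U^jV_1\xi=(z^j\xi,0)$ and $U^jV_2\xi=(0,z^j\xi)$. Taking inner products, we get
\[
V_1^*U^{-n}V_2=a_n,\qquad V_i^*U^nV_i=\delta_{n,0}I,\qquad |n|\le N.
\]
Thus $V_i^*h(U)V_i=\widehat h(0)I$. By the spectral theorem and the
Cauchy--Schwarz inequality,
\[
|\langle\phi(U)V_2\xi,V_1\xi'\rangle|^2
\le\langle h(U)V_2\xi,V_2\xi\rangle\langle h(U)V_1\xi',V_1\xi'\rangle
=\widehat h(0)^2\|\xi\|^2\|\xi'\|^2.\qedhere
\]
\end{proof}

In the scalar case with $\|A\|\le1$ we have $\ell_A(f)=V_1^*f(U)V_2$. Hence,
for every scalar $A$,
\begin{equation}\label{majorant}
|\ell_A(f)|\le\|A\|\,\widehat h(0)\qquad\text{if } f,h\in\cT_N,\ |f|\le h.
\end{equation}

\begin{lem}\label{lem-rigid}
For every $R>0$ there is $\tau\in(0,1)$, independent of $N$, with the
following property. If $f\in\cT_N$ is real, $f\not\equiv0$, and
$|f(t)|\ge(\cC-\tau)F(t)$, then
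\[
\sign\bigl(f(x)+f(x+\pi/M)\bigr)=\sign f(t),\qquad |x-t|\le R/M.
\]
\end{lem}

\begin{proof}
Suppose not, and take counterexamples $f^{(j)}$ with parameters $M_j$ and
$\tau_j\to0$. After a translation and a normalization, $t=0$, $F^{(j)}(0)=1$
and $f^{(j)}(0)\to\cC$. Put
\[
\Delta(y)=\Bigl(\frac{\sin(y/2)}{y/2}\Bigr)^2,\qquad
\Phi_j(y)=f^{(j)}(y/M_j)\,\Delta(y).
\]
Since $\sum_{l\in\mathbb Z}\Delta(y+2\pi Ml)=K(y/M)/M$, periodization and
\eqref{k-main} give
\begin{equation}\label{Phi-int}
\frac1{2\pi}\int_{\mathbb R}|\Phi_j|\,dy=1,\qquad
\frac1{2\pi}\int_{\mathbb R}\sigma\Phi_j\,dy=\frac{f^{(j)}(0)}{\cC}\to1.
\end{equation}
The spectrum of $\Phi_j$ lies in $[-2,2]$, so $|\Phi_j(z)|\le4e^{2|\Im z|}$.
A subsequence converges locally uniformly to an entire function $\Phi$ with
the same bound and with $\Phi(0)=\cC$.

By \eqref{Phi-int} and Fatou's lemma, $\Phi\in L^1(\mathbb R)$ and
$\sigma\Phi=|\Phi|$ almost everywhere. So $\Phi$ vanishes at the zeros of
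$\alpha+\cos z$, all of which are real and simple. It also inherits the double
zeros of $\Delta$. Therefore the defect
\[
D(z)=\frac{\Phi(z)}{(\alpha+\cos z)\Delta(z)}
\]
is entire. On the boundaries of the squares
$\max(|\Re z|,|\Im z|)\le(2l+1)\pi$, $l\ge1$, the function
$|(\alpha+\cos z)\sin^2(z/2)|$ is at least a fixed positive multiple of
$e^{2|\Im z|}$. Hence $D(z)=O(|z|^2)$ there, and $D$ is a polynomial. As $\Phi$
is integrable, $D$ is the constant $\cC/(1+\alpha)$.

It follows that $f^{(j)}(y/M_j)\to\cC(\alpha+\cos y)/(1+\alpha)$ locally
uniformly; near the zeros of $\Delta$ we use the maximum principle. Thus
\[
f^{(j)}\Bigl(\frac y{M_j}\Bigr)+f^{(j)}\Bigl(\frac{y+\pi}{M_j}\Bigr)
\to\frac{2\alpha\,\cC}{1+\alpha}>0
\]
uniformly for $|y|\le R$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}~\textup{(a)}}\label{sec-a}

\subsection{The symbol}
Let $\|A\|=1$. With $k$ from Lemma~\ref{lem-kernel} and $U,V_1,V_2$ from
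Lemma~\ref{lem-dilation}, define
\[
\psi(x)=V_1^*\phi_x(U)V_2,\qquad \phi_x(t)=k(x-t).
\]
By Fubini's theorem and \eqref{k-main},
\[
\widehat\psi(n)=\widehat k(n)\,V_1^*U^{-n}V_2=a_n,\qquad |n|\le N.
\]
The function $\phi_x$ has the majorant $\cC K(x-\Cdot)\in\cT_N$, whose mean is
$\cC$. So \eqref{dil-bound} gives $\|\psi(x)\|\le\cC$ for every $x$, which is
\eqref{main-ineq}.

\subsection{Strict inequality}
By \eqref{dual} and compactness, $\tilde c_N=|\ell_A(f)|$ for some $A$ and $f$
with $\|A\|=\|f\|_1=1$. By Lemma~\ref{lem-pointwise}, the polynomial
$h=\cC F-\varepsilon$ majorizes $|f|$ for some $\varepsilon>0$. Now
\eqref{majorant} gives $\tilde c_N\le\cC-\varepsilon$.

\section{Proof of Theorem~\ref{thm-main}~\textup{(b)}}\label{sec-b}

Put $L=\log M$. The upper bound for $c_N$ occupies
Subsections~\ref{ss-cauchy}--\ref{ss-mean}, and the lower bound the remaining
three. In the first part we fix $0<\lambda<1$ and $R\ge2$, and let $M$ be
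large in terms of $\lambda$ and $R$. The letter $B$ denotes constants that
depend only on $\lambda$ and may change from line to line.

\subsection{The Cauchy transform $S$}\label{ss-cauchy}
Let $f\in\cT_N$ be real, $f\not\equiv0$. Define
\[
s(x)=\sign\bigl(f(x)+f(x+\pi/M)\bigr),\qquad
S(z)=\int_{\mathbb T}\frac{e^{ix}+z}{e^{ix}-z}\,s(x)\,dm(x),
\]
and put $\rho=1-R/M\ge1/2$. Estimating the three kernels by their moduli, we
obtain for $|z|\le\rho$
\begin{equation}\label{S-bounds}
|\Re S|\le1,\qquad
|\Im S|\le\frac2\pi\log\frac{1+\rho}{1-\rho}\le\frac{2L}\pi,\qquad
|S'|\le\frac2{1-\rho^2}\le\frac{2M}R.
\end{equation}

Let $\tau$ be given by Lemma~\ref{lem-rigid} with $R^2$ in place of $R$. Call a
point $t$ \emph{critical} if $|f(t)|\ge(\cC-\tau)F(t)$. At such a point
$s=\sign f(t)$ on the arc $|x-t|\le R^2/M$. The Poisson kernel is
$O((1-\rho)/x^2)$ for $|x|\le\pi$, so its mass outside that arc is $O(1/R)$.
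Hence
\begin{equation}\label{S-critical}
\bigl|\Re S(\rho e^{it})-\sign f(t)\bigr|\le\frac BR
\qquad\text{if $t$ is critical}.
\end{equation}

\subsection{The polynomial $g$}
Put
\[
\delta=\frac{\lambda\pi^2}{2L},\qquad
\Gamma(\zeta)=-\tanh\delta\,\tanh\frac{\delta\zeta}2.
\]
On the rectangle $|\Re\zeta|\le1$, $|\Im\zeta|\le2L/\pi$ we have
$|\Im(\delta\zeta/2)|\le\lambda\pi/2$. Thus $\Gamma$ is holomorphic there, with
\begin{equation}\label{Gamma-bounds}
|\Gamma|\le B\delta,\qquad |\Gamma'|\le B\delta^2.
\end{equation}
If $\Re\zeta=1$, the point $v=\tanh(\delta\zeta/2)$ satisfies
$|1+v|=e^\delta|1-v|$, that is, $|v-\coth\delta|=1/\sinh\delta$. Since $\Gamma$
is odd, we conclude that
\begin{equation}\label{Gamma-circle}
|\epsilon+\Gamma(\zeta)|=\sech\delta\qquad
\text{if }\Re\zeta=\epsilon,\quad\epsilon=\pm1.
\end{equation}

The function $G(x)=\Gamma(S(\rho e^{ix}))$ has nonnegative spectrum. By
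\eqref{S-bounds} and \eqref{Gamma-bounds}, $\|G'\|_\infty\le B\delta^2M/R$. Let
$J\in\cT_N$ be a Jackson kernel, so that $J\ge0$, $\widehat J(0)=1$ and
$\int_{-\pi}^\pi|x|J\,dm=O(1/M)$. The polynomial $g=J*G$ has spectrum in
$[0,N]$, and
\begin{equation}\label{g-bounds}
\|g\|_\infty\le B\delta,\qquad
\|g'\|_\infty\le\frac{B\delta^2M}R,\qquad
\|g-G\|_\infty\le\frac{B\delta^2}R.
\end{equation}
Combining \eqref{S-critical}--\eqref{g-bounds}, we find that at every critical
point
\begin{equation}\label{g-critical}
|\sign f(t)+g(t)|\le r,\qquad r=\sech\delta+\frac{B\delta^2}R.
\end{equation}

\subsection{The improved majorant}\label{ss-mean}
Define $\vartheta\in(0,\pi/2)$ by $\cos\vartheta=r\vartheta$. The derivative of
$\cos\vartheta/\vartheta$ at $\omega$ is $-(1+\alpha)/\omega$. Therefore
\begin{equation}\label{theta-exp}
\frac\pi{2\vartheta}=\cC-\frac{\cC}{1+\alpha}\,(1-r)+O\bigl((1-r)^2\bigr).
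\end{equation}
Put
\[
h=\frac\pi{2\vartheta}\,F-2\Re(\bar gf_1).
\]
Both $g$ and $f_1$ have spectrum in $[0,N]$, so $h\in\cT_N$. We claim that
$|f|\le h$.

If $t$ is critical and $\epsilon=\sign f(t)$, then \eqref{g-critical} and
\eqref{two-comp} give, at the point $t$,
\[
|f|=\epsilon f_0+2\Re\bigl((\epsilon+\bar g)f_1\bigr)-2\Re(\bar gf_1)
\le|f_0|+2r|f_1|-2\Re(\bar gf_1)\le h.
\]
If $t$ is not critical, then $|f_1|\le F$ and \eqref{g-bounds} give
\[
h(t)\ge\Bigl(\frac\pi{2\vartheta}-B\delta\Bigr)F(t)
\ge(\cC-\tau)F(t)>|f(t)|
\]
as soon as $M$ exceeds a bound depending only on $\lambda$ and $R$. This
proves the claim.

The correction term has a small mean. Indeed, by Parseval's identity,
\[
\Bigl|\int\bar gf_1\,dm\Bigr|
=\Bigl|\sum_{n=1}^N\frac nM\,\widehat f(n)\overline{\widehat g(n)}\Bigr|
=\frac1M\Bigl|\int f\,\overline{g'}\,dm\Bigr|
\le\frac{B\delta^2}R\,\|f\|_1.
\]
From \eqref{dual} and \eqref{majorant} we now get
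$c_N\le\pi/(2\vartheta)+B\delta^2/R$. Since
$1-\sech\delta\sim\delta^2/2=\lambda^2\pi^4/(8L^2)$, formula
\eqref{theta-exp} yields
\[
\liminf_{N\to\infty}L^2(\cC-c_N)\ge\lambda^2\kappa-\frac BR.
\]
Letting $R\to\infty$ and then $\lambda\to1$, we obtain
\begin{equation}\label{upper}
\liminf_{N\to\infty}L^2(\cC-c_N)\ge\kappa.
\end{equation}

\subsection{A circulant matrix}\label{ss-circ}
From here on, let $s=1$ on $[0,\pi)$ and $s=-1$ on $[\pi,2\pi)$. With
$x_l=2\pi l/M$, put
\begin{equation}\label{circulant}
a_n=\frac1M\sum_{l=0}^{M-1}s(x_l)e^{-inx_l}.
\end{equation}
The matrix $A$ is Hermitian, and $a_{n+M}=a_n$. For polynomials $p$ in
$e^{ix}$ of degree at most $N$,
\[
\langle Ap,p\rangle=\frac1M\sum_ls(x_l)|p(x_l)|^2,\qquad
\|p\|_2^2=\frac1M\sum_l|p(x_l)|^2.
\]
Hence $\|A\|=1$. Let $\psi$ be a real symbol of $A$, and put
\[
\psi_0=K*\psi=\frac1M\sum_ls(x_l)K(\Cdot-x_l),\qquad
\psi_1=K*(e^{-iM\Cdot}\psi).
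\]
We need three properties of these functions.

First, for $-M<n<0$ we have
$\widehat{\psi_1}(n)=\widehat K(n)a_{n+M}=\widehat{\psi_0}(n)$. So
$\psi_1-\psi_0$ has nonnegative spectrum.

Second, for real $\phi$,
\[
\pm\alpha\psi_0(t)+\Re\bigl(e^{i\phi}\psi_1(t)\bigr)
=\int K(t-x)\psi(x)\bigl(\pm\alpha+\cos(Mx-\phi)\bigr)\,dm(x).
\]
The spectrum of $|\pm\alpha+\cos(Mx-\phi)|$ lies in $M\mathbb Z$, so its
convolution with $K$ equals its mean. By \eqref{extremality},
\begin{equation}\label{psi-pointwise}
\alpha|\psi_0|+|\psi_1|\le\frac{1+\alpha}{\cC}\,\|\psi\|_\infty.
\end{equation}

Third, $M^{-1}\sum_lK(x-x_l)=1$ and $K(y)\le\pi^2/(My^2)$ for $|y|\le\pi$. If
$d(x)$ is the distance from $x$ to $\{0,\pi\}$, then all nodes with
$s(x_l)\ne s(x)$ are at distance at least $d(x)$ from $x$. Hence
$|\psi_0(x)-s(x)|=O\bigl(\min(1,1/(Md(x)))\bigr)$, and
\begin{equation}\label{psi0-close}
\|\psi_0-s\|_1=O(L/M).
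\end{equation}

Let $b$ be holomorphic near the closed unit disk, with $b(0)=0$. The first
property gives $\int\psi_0b\,dm=\int\psi_1b\,dm$. By \eqref{psi-pointwise},
\begin{equation}\label{test}
\Re\int\psi_0b\,dm+\alpha\int|\psi_0||b|\,dm
\le\frac{1+\alpha}{\cC}\,\|\psi\|_\infty\|b\|_1.
\end{equation}

\subsection{The test function $b$}
For large $M$ set
\[
\rho=1-\frac{L^4}M,\qquad
\zeta(z)=\log\frac{1+\rho z}{1-\rho z},\qquad
T=\zeta(1)\sim L,\qquad \gamma=\frac\pi{2T},
\]
and
\[
b(z)=-iz\,\zeta'(z)\cos^2\bigl(\gamma\zeta(z)\bigr).
\]
Since $|\Im\zeta|<\pi/2$ and $|\zeta'|\le2/(1-\rho)$, we have
$\|b\|_\infty=O(M/L^4)$.

On the circle $z=e^{ix}$ we have $b\,dx=-\cos^2(\gamma\zeta)\,d\zeta$. The
point $\zeta$ moves from $T$ to $-T$ along the upper semicircle, and back along
the lower one. By Cauchy's theorem,
\begin{equation}\label{b-pairing}
\int sb\,dm=\frac1\pi\int_{-T}^T\cos^2(\gamma\xi)\,d\xi=\frac T\pi.
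\end{equation}

Write $\zeta=\xi+i\eta$. The condition $|\tanh(\zeta/2)|=\rho$ shows that the
image of the circle is the oval
\[
\cos\eta=\frac{\cosh\xi}{\cosh T},\qquad |\xi|\le T,\quad|\eta|<\frac\pi2.
\]
It consists of four arcs on which $\xi$ and $\eta$ are monotone. On the oval,
\[
|\cos\gamma\zeta|^2\le\cos^2\gamma\xi+\sinh^2\frac{\pi\gamma}2,\qquad
0\le\cos\gamma\xi\le\gamma(T-|\xi|)\le\gamma\log\frac2{\cos\eta}.
\]
Use $|d\zeta|\le|d\xi|+|d\eta|$. The integral of $|\cos\gamma\zeta|^2$ against
$|d\xi|$ is at most $2T+4T\sinh^2(\pi\gamma/2)$. The integral against $|d\eta|$
is $O(\gamma^2)$, because $\log(2/\cos\eta)$ is square integrable. Together
with \eqref{b-pairing}, this gives
\begin{equation}\label{b-norm}
\frac T\pi\le\|b\|_1
\le\frac T\pi\Bigl(1+\frac{\pi^4}{8T^2}+O(T^{-3})\Bigr).
\end{equation}

\subsection{The lower bound}
By \eqref{psi0-close}, $\int|\psi_0-s||b|\,dm=O(L^{-3})$. So we may replace
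$\psi_0$ by $s$ in \eqref{test} with this error. Dividing by $\|b\|_1$ and
using \eqref{b-pairing} and \eqref{b-norm}, we find
\[
\frac{1+\alpha}{\cC}\,\|\psi\|_\infty
\ge1+\alpha-\frac{\pi^4}{8T^2}+O(T^{-3}).
\]
This holds for every real symbol of $A$. Therefore
$c_N\ge\cC-(\kappa+o(1))/L^2$. With \eqref{upper}, this proves
\eqref{main-asymp}.

\section{Proof of the corollaries}\label{sec-cor}

\subsection{Proof of Corollary~\ref{cor-WH}}
Suppose first that $w$ is continuous on $[-1,1]$. Compress $W$ to the span of
the orthonormal functions $\sqrt M\,\mathbf1_{(j/M,(j+1)/M)}$, $0\le j<M$. The
result is a Toeplitz matrix of norm at most $\|W\|$, with entries
\[
a_n=\int w(s)\max(1-|Ms-n|,0)\,ds.
\]
Let $\psi_M$ be its symbol from Theorem~\ref{thm-main}. On $(-1,1)$, the
Fourier transform of $\psi_M(x/M)$ is $\sum_{|n|<M}a_n\delta_{n/M}$, which
tends to $w$ as $M\to\infty$. Any weak-$*$ cluster point of the functions
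$\psi_M(x/M)$ is the required symbol.

For general $w$, take $\chi_\varepsilon\in C_c^\infty((0,\varepsilon))$
nonnegative with integral $1$. The kernel $w*\chi_\varepsilon$ is continuous
on $[-1+\varepsilon,1-\varepsilon]$. It defines the operator
$\phi\mapsto W(\chi_\varepsilon*\phi)$ on $L^2(0,1-\varepsilon)$, whose norm is
at most $\|W\|$. Apply the first case after a dilation, and take a weak-$*$
cluster point of the symbols as $\varepsilon\to0$.

For sharpness, let $A$ be a Hermitian Toeplitz matrix of size $M$, and let
$w=\sum_{|n|<M}a_n\delta_{n/M}$. Cutting $(0,1)$ into $M$ equal intervals
identifies $W$ with $A\otimes I$. Thus $W$ is self-adjoint and $\|W\|=\|A\|$.

If $\Psi$ is a symbol of $W$, then so are its translates by $2\pi M\mathbb Z$,
because $e^{2\pi iMs}w=w$. A weak-$*$ cluster point of the Ces\`aro means of
these translates is a $2\pi M$-periodic symbol $\Psi_0$. Then $\Psi_0(Mx)$ is a
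symbol of $A$, so $\|\Psi\|_\infty\ge c(A)$. It remains to apply
Theorem~\ref{thm-main}~(b).

\subsection{Proof of Corollary~\ref{cor-fact}}
We use the matrix Fej\'er--Riesz theorem \cite{Ro68}: a positive semidefinite
matrix trigonometric polynomial of degree at most $N$ equals $XX^*$, where $X$
is a square matrix polynomial in $e^{ix}$ of degree at most $N$.

Let $f(x)=e^{-iNx}P(e^{ix})$ and $h=\cC F$. By Lemma~\ref{lem-pointwise}, the
matrix $\bigl(\begin{smallmatrix}h&f\\ \bar f&h\end{smallmatrix}\bigr)$ is
positive semidefinite. If $(p_1,p_2)$ and $(u_1,u_2)$ are the rows of its
factor $X$, then
\[
f=p_1\bar u_1+p_2\bar u_2,\qquad
\|p_1\|_2^2+\|p_2\|_2^2=\|u_1\|_2^2+\|u_2\|_2^2=\cC\|P\|_1.
\]
Put $q_j=e^{iNx}\bar u_j$ and apply the Cauchy--Schwarz inequality.

Conversely, suppose that every $P$ is a sum of products with
$\sum\|p_j\|_2\|q_j\|_2\le\cC'\|P\|_1$. Since
$\ell_A(p\bar u)=\langle Ap,u\rangle$, we get
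$|\ell_A(f)|\le\cC'\|A\|\|f\|_1$ on $\cT_N$. By \eqref{dual}, $c_N\le\cC'$ for
all $N$, and so $\cC'\ge\cC$.

\section{Additional consequences}\label{sec-final}

\subsection{Nikolskii constants as sampling constants}
For $\nu\in\mathbb N$, let $\mathcal N_\nu$ be the sharp constant in the
inequality $\|Q\|_\infty\le\mathcal N_\nu\|Q\|_1$ on $\cT_\nu$. Thus
$\mathcal N_1=\cC$. We show that every entire function $f\in L^1(\mathbb R)$ of
exponential type at most $2\pi\nu$ satisfies the Plancherel--P\'olya inequality
\begin{equation}\label{PP}
\sum_{n\in\mathbb Z}|f(n)|\le\mathcal N_\nu\int_{\mathbb R}|f(x)|\,dx,
\end{equation}
and that the constant is sharp.

By the Hahn--Banach theorem there is $\eta\in L^\infty(\mathbb T)$ with
$\|\eta\|_\infty=\mathcal N_\nu$ and $\widehat\eta(j)=1$ for $|j|\le\nu$. As in
Lemma~\ref{lem-kernel}, the Fourier transform of
$k(x)=\eta(2\pi x)\Delta(2\pi x)$ equals $1$ on $[-2\pi\nu,2\pi\nu]$. Hence
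$f=f*k$. Since $\sum_n\Delta(2\pi(n-x))=1$, inequality \eqref{PP} follows.

For sharpness, take a real even $Q\in\cT_\nu$ with $\|Q\|_1=1$ and
$Q(0)=\mathcal N_\nu$. Let
\[
b(x)=i\sum_{j=1}^{n}\Bigl(1-\frac jn\Bigr)e^{ijx}.
\]
The function $1+2\Im b$ is a Fej\'er kernel, so $\|\Im b\|_1\le1$. As
$n\to\infty$, $\Re b\to-\frac12\cot(x/2)$ pointwise on $(0,2\pi)$, so
$\|\Re b\|_1\to\infty$. For $M>n$ put
\[
f_M(x)=Q(Mx)\Re b(x)+2\widehat Q(\nu)\Im b(x)\sin\nu Mx.
\]
The terms containing $\widehat Q(\nu)$ add up to
$2\widehat Q(\nu)\Re(\bar be^{i\nu Mx})$, so $f_M\in\cT_{\nu M-1}$. At the nodes
$x_l=2\pi l/M$ we have $f_M=\mathcal N_\nu\Re b$. For fixed $n$, the rapidly
oscillating factor $|Q(Mx)|$ averages to $1$, and therefore
\begin{equation}\label{ratio}
\liminf_{M\to\infty}\frac{M^{-1}\sum_l|f_M(x_l)|}{\|f_M\|_1}
\ge\frac{\mathcal N_\nu\|\Re b\|_1}{\|\Re b\|_1+2}.
\end{equation}
The right-hand side tends to $\mathcal N_\nu$ as $n\to\infty$. Finally, the
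function $f_M(2\pi x/M)\Delta(2\pi x/M)$ has type at most $2\pi\nu$. By
periodization, its ratio of sum to integral in \eqref{PP} equals the ratio on
the left of \eqref{ratio}.

\subsection{A second proof of sharpness}
Take $\nu=1$ above, so that $f_M\in\cT_N$. Define $A$ by \eqref{circulant} with
$\sign f_M(x_l)$ in place of $s(x_l)$. Then $A$ is Hermitian, $\|A\|\le1$, and
$\ell_A(f_M)=M^{-1}\sum_l|f_M(x_l)|$. By \eqref{dual} and \eqref{ratio},
$\liminf c_N\ge\cC$. This confirms the limit in Theorem~\ref{thm-main}~(b)
independently of Section~\ref{sec-b}. The second term in \eqref{main-asymp} has
the same order as the correction found by de~Bruijn and Wilf \cite{BW62} for
the norm of the finite Hilbert matrix.

\end{document}
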